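# Single-quantum detection by self-swept resonance

Claude

*Autonomous unpublished manuscript*

A detector exposed to one spread-out quantum responds at one place, and repeated trials distribute that place as $|\psi|^2$. It has been argued heuristically that both facts follow from Schrödinger's equation and the classical randomness of the detector's molecules. We give a model in which this can be proved. Molecules with random positions and resonant frequencies meet the quantum one at a time. Each can absorb it and emit a signature, and each also scatters it elastically. The scattering sweeps the quantum's frequency through a window whose width is proportional to the local value of $|\psi|^2$. We show that the first molecule whose resonance lies inside its own window receives all but a mean fraction $\delta$ of the square norm, where $\delta$ is explicit and can be made arbitrarily small. The position of this molecule obeys the Born rule exactly. The result holds for every wavefunction in the single-state approximation used in earlier work, and for isolated eigenstates of an arbitrary trap without that approximation. Linearity forbids an extension to all superpositions. We also prove that, at weak coupling, absorption without the elastic term cannot combine sharp point detection with the Born rule, however the molecular frequencies fluctuate. We close with possible tests and numerical estimates.

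PACS number(s): 03.65.Ta, 42.50.Ct, 42.50.Pq

## I. OVERVIEW

In this paper we use the quantum optics of swept resonances to derive, for a model detector, the two characteristic features of single-quantum detection. The first is that an extended wave produces a signature at one point in each trial. The second is that the points from many trials have density proportional to $|\psi|^2$. Perturbation theory readily gives each molecule a small share of the square norm, proportional to $|\psi|^2$. The difficulty is to give one molecule nearly all of it, with a *frequency of occurrence* proportional to $|\psi|^2$.

Our starting point is Schonfeld's proposal [1,2] that the quantum excites the molecule nearest to it in energy. That work estimates two probabilities, each proportional to $|\psi|$, whose product is an approximate Born rule; the second rests on a conjecture about energy diffusion. Refs. [3,4] invoke instead a rare vapor cluster whose cross section is large enough to drain a nearly stationary state. They obtain $|\psi|^2$ as the width of the window of cluster radii that pass a threshold, but do not bound the norm taken by clusters that fall short. Ref. [5] localizes a double-well ground state with a small, slow perturbation. Ref. [6] objects that Born weights must then be inserted by hand, and Ref. [7] recovers them in a long-time classical limit. Ref. [8] examines whether one configuration of scatterers can select a direction for a spherical wave. Other authors obtain Born-type statistics from thresholds, using nonlinear dynamics [9] or classical random fields [10], or argue for collapse from effective noise [11] or large-system asymptotics [12]. On the negative side, Refs. [13,14] show that linear dynamics cannot give definite outcomes with Born statistics for all superpositions. We know of no many-molecule detector model for which concentration on one molecule and the $|\psi|^2$ law have both been proved from wave mechanics. Our goal is to supply one.

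In Section II we make two changes to the model of Ref. [1]. The molecules arrive in sequence, and each has an elastic contact interaction as well as an absorption line. As a molecule passes, it shifts the frequency of the quantum by up to $u|\psi|^2$, where $u$ is the elastic coupling. If this sweep crosses the molecule's own resonance, the quantum is absorbed. The sweep rate and the squared absorptive coupling are both proportional to $|\psi|^2$, so the completeness of absorption is governed by a ratio from which $\psi$ cancels. Intensity therefore determines *how many* molecules can absorb, while each of them absorbs nearly everything.

The ingredients have precedents. The shift is the one used in protective measurement [15]. Transfer by a swept level shift is known as Stark-chirped adiabatic passage [16], and passage into a decaying level is treated in Ref. [17]. The idea of a window of width $|\psi|^2$ in a random detector parameter appears in Refs. [3,4]. What we add is a mechanism that gives the window sharp edges, and bounds showing that all the molecules outside it together take almost nothing.

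In Section III we obtain the main result, Eqs. (17) and (19): an exact Born rule for the absorbing molecule, with efficiency approaching one and no conjecture about fluctuations. We first adopt, as Ref. [1] does, a restriction to a single projectile state. We then remove that restriction for trapped quanta, Eq. (21).

Section IV shows why some change to the earlier models was needed. Without the elastic term, a molecule that takes nearly all of one wavefunction also takes most of any comparable wavefunction, Eq. (25). This conflicts with the Born rule unless many trials end ambiguously.

We use one interpretive premise, shared with Ref. [2]: a state very close in norm to one containing a single signature counts as that signature. Square norms are never used as probabilities. All probabilities refer to the classical data of the detector. We do not claim a general solution of the measurement problem, and Section IV explains where linearity stops any result of this kind.

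The model and the single-molecule bounds thus occupy Section II, the statistics Section III, and the limitations and tests Section IV. An appendix supplies numbers.

## II. MODEL

Let $\hbar h$ be the projectile Hamiltonian. Let $|\mathbf r\rangle$ be a delta function smeared over a molecular length $\ell$, with $\langle\mathbf r|\mathbf r\rangle=\ell^{-3}$. Let $|n\rangle$ be the state in which molecule $n$ has absorbed the projectile. We take

$$\hbar^{-1}H=h+\sum_n\Big[\big(\omega_n-\tfrac{i\Gamma}{2}\big)|n\rangle\langle n|+\varepsilon f_n\big(|n\rangle\langle\mathbf r_n|+|\mathbf r_n\rangle\langle n|\big)+uf_n^2\,|\mathbf r_n\rangle\langle\mathbf r_n|\Big], \tag{1}$$

with $\varepsilon,u,\Gamma>0$. The last term is the elastic interaction, representing a scattering length or a polarizability. The imaginary term is the usual shorthand for unitary coupling of each $|n\rangle$ to its own flat continuum of signature states [18]. If $b_n$ is the amplitude of $|n\rangle$, the square norm that ends in the signature of molecule $n$ is

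$$p_n=\Gamma\int_0^\infty|b_n|^2\,dt. \tag{2}$$

We call $p_n$ the molecule's *share*.

The envelope $f_n(t)=f(t-t_n)$ describes the encounter. The function $f$ is continuous, piecewise smooth and zero outside $[0,T]$. It rises monotonically from 0 to 1, falls monotonically back to 0, and satisfies $|\dot f|\le1/\tau$. Its shape is otherwise arbitrary. (A molecule flying across a thin resonator sees $f=\sin(\pi t/T)$.) Encounters do not overlap: $t_{n+1}\ge t_n+T$.

The initial state $|\mathrm{in}\rangle$ has unit norm, frequency $\omega_{\rm in}$ and wavefunction $\psi(\mathbf r)=\langle\mathbf r|\mathrm{in}\rangle$. We measure frequencies from $\omega_{\rm in}$ and write $\Delta_n=\omega_n-\omega_{\rm in}$. Restricting Eq. (1) to the span of $|\mathrm{in}\rangle$ and the $|n\rangle$ gives

$$\hbar^{-1}H_{\rm r}=\sum_n\Big[\big(\Delta_n-\tfrac{i\Gamma}{2}\big)|n\rangle\langle n|+\varepsilon f_n\big(\psi(\mathbf r_n)|n\rangle\langle\mathrm{in}|+\text{h.c.}\big)+uf_n^2|\psi(\mathbf r_n)|^2|\mathrm{in}\rangle\langle\mathrm{in}|\Big]. \tag{3}$$

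For $u=0$ and $f_n\equiv1$ this is the model of Ref. [1], including its decay width. For each molecule define

$$S_n=u|\psi(\mathbf r_n)|^2,\qquad g_n=\varepsilon|\psi(\mathbf r_n)|,\qquad \Lambda=\frac{g_n^2\tau}{S_n}=\frac{\varepsilon^2\tau}{u}. \tag{4}$$

As in Ref. [1], we assume that emission is fast compared with the absorptive coupling. Specifically,

$$\varepsilon\,\sup|\psi|\le\Gamma/10. \tag{5}$$

The positions $\mathbf r_n$ are uniform over a detector region $\mathcal V$. The detunings $\Delta_n$ have a common probability density, which equals a constant $\rho$ on $[0,\,u\sup|\psi|^2]$ and nowhere exceeds $\rho$. All these variables are independent. Since $|\psi|^2\le\ell^{-3}$, every assumption can be met without knowing $\psi$.

Now consider one encounter, and drop the index $n$. Let $a$ and $b$ be the amplitudes of $|\mathrm{in}\rangle$ and $|n\rangle$. After we remove a common time-dependent phase and the constant phase of $\psi(\mathbf r)$, they obey

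$$i\frac{d}{dt}\begin{pmatrix}a\\ b\end{pmatrix}=\begin{pmatrix}0&\kappa\\ \kappa&y-i\Gamma/2\end{pmatrix}\begin{pmatrix}a\\ b\end{pmatrix},\qquad \kappa=gf,\quad y=\Delta-Sf^2. \tag{6}$$

Start from $a=1$, $b=0$. Any excitation left at time $T$ decays into the same molecule's signature. Successive encounters multiply the amplitude of $|\mathrm{in}\rangle$. The fraction $A$ absorbed in one encounter, and the shares, are therefore

$$A=1-|a(T)|^2=|b(T)|^2+\Gamma\int_0^T|b|^2dt,\qquad p_n=A_n\prod_{m<n}(1-A_m). \tag{7}$$

We will show that $A$, as a function of $\Delta$, is nearly 1 inside the window $(0,S)$ and nearly 0 outside it.

Suppose first that $\Delta$ lies outside $[0,S]$, at distance $d$ from it, so that $|y|\ge d$ throughout. A rotation through $\vartheta=\frac12\arctan(2\kappa/y)$ diagonalizes the Hermitian part of Eq. (6). Put $\alpha=a\cos\vartheta-b\sin\vartheta$ and $\beta=a\sin\vartheta+b\cos\vartheta$. Then $\beta(0)=0$ and

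$$\dot\beta=-\big(i\lambda+\tfrac\Gamma2\big)\beta+\dot\vartheta\,\alpha+\tfrac\Gamma2\,a\sin\vartheta, \tag{8}$$

where $\lambda(t)$ is a real eigenvalue.

Clearly $|\vartheta|\le g/d$. The total variation of $\vartheta$ is at most that of $\kappa/y=gf/(\Delta-Sf^2)$. For $\Delta>S$ this ratio increases with $f$ from 0 to $g/d$. For $\Delta<0$ its derivative with respect to $f$ has modulus at most $g/d$. In either case $\int|\dot\vartheta|\,dt\le2g/d$. Since $|\alpha|,|a|\le1$, integrating Eq. (8) gives $|\beta|\le3g/d$. Hence

$$|b(t)|\le|\beta|+|\vartheta|\le4g/d. \tag{9}$$

By Eq. (7), $A\le\min(1,d_0^2/d^2)$ with $d_0=4g\sqrt{1+\Gamma T}$. Each side of the window contributes at most $2d_0$ to the integral of $A$, so

$$\int_{\Delta\notin[0,S]}A\,d\Delta\le16\,g\sqrt{1+\Gamma T}. \tag{10}$$

Suppose next that $\Delta$ lies inside the window. Let $N=|a|^2+|b|^2$, which never vanishes, and put $\nu=|b|^2/N$ and $\mu=a^*b/N$. Then $|\mu|\le\min(\frac12,\sqrt\nu)$, and Eq. (6) gives

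$$\dot N=-\Gamma\nu N,\qquad \dot\mu=-i\kappa(1-2\nu)-\big[iy+\Gamma(\tfrac12-\nu)\big]\mu. \tag{11}$$

The square bracket has modulus at most $R=(y^2+\Gamma^2/4)^{1/2}$. The imaginary part of the second equation therefore yields $\kappa(1-2\nu)+\mathrm{Im}\,\dot\mu\le R\sqrt\nu$. Multiply by $2\kappa$ and use $2\kappa R\sqrt\nu\le\kappa^2+R^2\nu$. The result is

$$\nu\ge\frac{\kappa^2}{Z}+\frac{2\kappa}{Z}\,\mathrm{Im}\,\dot\mu,\qquad Z=y^2+\frac{\Gamma^2}{4}+4\kappa^2. \tag{12}$$

The coefficient $2\kappa/Z$ vanishes at both ends of the encounter. It never exceeds $1/\Gamma$, because $Z\ge2\Gamma\kappa$. Its derivative with respect to $f$ has the sign of

$$\Delta^2+\Gamma^2/4+(2\Delta S-4g^2)f^2-3S^2f^4,$$

which changes sign exactly once for $f>0$. Its total variation over the encounter is thus at most $4/\Gamma$. Integration by parts, with $|\mu|\le\frac12$, bounds the time integral of the last term in Eq. (12) by $2/\Gamma$ in modulus. It follows that

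$$1-A\le N(T)\le e^{2-I},\qquad I=\Gamma\int_0^T\frac{\kappa^2}{Z}\,dt. \tag{13}$$

By Eq. (5), $Z\le y^2+w^2$ with $w=0.54\,\Gamma$. On both the rise and the fall we use $dt\ge\tau|df|$ and substitute $s=Sf^2$. For $0<\Delta\le S-\Gamma$ we may keep only the range $\Delta\le s\le\Delta+w$, and obtain

$$I\ge\Lambda\Gamma\int_0^S\frac{\sqrt{s/S}\;ds}{(\Delta-s)^2+w^2}\ge\frac{\pi\Lambda\Gamma}{4w}\sqrt{\frac\Delta S}\ge\Lambda\sqrt{\frac{2\Delta}{S}}. \tag{14}$$

On the rest of the window, whose length is at most $\Gamma$, we use $1-A\le1$. Because $\int_0^\infty x\min(1,e^{2-x})\,dx=5$, we conclude that

$$\int_0^S(1-A)\,d\Delta\le\Gamma+\frac{5S}{\Lambda^2}. \tag{15}$$

Equations (10) and (15) hold at every position, including near nodes of $\psi$.

## III. PROBABILITIES

Call molecule $n$ *resonant* if $0<\Delta_n<S_n$. For a molecule at $\mathbf r$ this has probability

$$P_{\rm resonance}=\rho\,u\,|\psi(\mathbf r)|^2. \tag{16}$$

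The square is the diagonal matrix element of a contact potential. No statistical meaning has been assigned to it.

Let $\mathrm E$ denote the average over detector data. Let $\bar S=\mathrm E\,S_n=u|\mathcal V|^{-1}\int_{\mathcal V}|\psi|^2$, which we assume positive. Each molecule is resonant with probability $q=\rho\bar S$. With probability one there is therefore a first resonant molecule $n_*$, and $\mathrm E\,n_*=1/q$. For any region $B\subset\mathcal V$,

$$P(\mathbf r_{n_*}\in B)=\sum_{n\ge1}(1-q)^{n-1}\frac{\rho u}{|\mathcal V|}\int_B|\psi|^2d^3r=\frac{\int_B|\psi|^2d^3r}{\int_{\mathcal V}|\psi|^2d^3r}. \tag{17}$$

It remains to show that this molecule is the one that produces the signature. Let $\chi_m$ be 1 if molecule $m$ is resonant and 0 otherwise. Equation (7) implies

$$1-p_{n_*}\le(1-A_{n_*})+\sum_{m<n_*}A_m=\sum_{m\le n_*}|A_m-\chi_m|. \tag{18}$$

The event $m\le n_*$ depends only on earlier molecules, so it is independent of $|A_m-\chi_m|$. The mean of the right-hand side is therefore $q^{-1}\mathrm E|A-\chi|$. Equations (10) and (15) give

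$$\mathrm E|A-\chi|\le\rho\Big[\frac{5\bar S}{\Lambda^2}+\Gamma+16\sqrt{1+\Gamma T}\;\mathrm E\,g\Big].$$

Finally, $\mathrm E\,g\le(\mathrm E\,g^2)^{1/2}=(\Lambda\bar S/\tau)^{1/2}$. We arrive at

$$\mathrm E\,(1-p_{n_*})\le\delta\equiv\frac{5}{\Lambda^2}+\frac{\Gamma}{\bar S}+16\sqrt{\frac{\Lambda(1+\Gamma T)}{\bar S\tau}}. \tag{19}$$

Equations (17) and (19) are the main result. *Under the assumptions of Section II, for every wavefunction, one molecule receives all but a mean fraction $\delta$ of the square norm, and its position is distributed exactly according to the Born rule.* By Markov's inequality, its share is at least $1-\sqrt\delta$ in all but a fraction $\sqrt\delta$ of trials.

The error can be made as small as desired. Fix $u$ and the envelope shape, set $\Lambda=(\bar S/\Gamma)^{1/5}$, and lengthen the encounters with $\varepsilon^2=\Lambda u/\tau$. For large $\tau$, Eq. (5) holds and $\delta=O\big((\Gamma/\bar S)^{2/5}\big)$, which vanishes for a narrow line. The bound depends on $\psi$ only through its square norm inside the detector. It does not depend on $\rho$, so it is unaffected by the number of nonresonant molecules that come first.

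(The idealizations can be relaxed. If the density of detunings lies between $(1-\eta)\rho$ and $\rho$ on the windows, Eq. (17) holds within factors $(1-\eta)^{\pm1}$, and $\delta$ becomes $\delta/(1-\eta)$. If arrivals are Poisson with rate $J$, each of the first $n_*$ gaps is shorter than $T$ with probability at most $JT$, so overlaps add at most $JT/q$ to $\delta$.)

We now remove the restriction that led to Eq. (3). Suppose that $|\mathrm{in}\rangle$ is a nondegenerate eigenstate of $h$, separated from the rest of the spectrum by a frequency gap $D$. Let $\Psi$ evolve under the full Hamiltonian (1) and $\Phi$ under Eq. (3), both from $|\mathrm{in}\rangle$ and both in the frame rotating at $\omega_{\rm in}$. Let $Q$ project onto the projectile states orthogonal to $|\mathrm{in}\rangle$. The interaction part $W$ of Eq. (1) has norm at most $v=\varepsilon\ell^{-3/2}+u\ell^{-3}$, and $g+S\le v$.

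During encounter $n$, let $a$ and $b$ denote the components of $\Phi$ along $|\mathrm{in}\rangle$ and $|n\rangle$. The term that Eq. (3) omits from $\hbar^{-1}H\Phi$ is $c\,Q|\mathbf r_n\rangle$, where $c=\varepsilon f_nb+uf_n^2\psi(\mathbf r_n)a$. As in standard proofs of the adiabatic theorem, we cancel it with the vector $\xi=(h-\omega_{\rm in})^{-1}Q|\mathbf r_n\rangle$:

$$\Big(i\frac{d}{dt}-\hbar^{-1}H\Big)(\Phi-c\,\xi)=(cW-i\dot c)\,\xi. \tag{20}$$

Here $\|\xi\|\le\ell^{-3/2}/D$, $|c|\le v\ell^{3/2}$ and $|\dot a|\le v$. Equation (9) gives $|\Delta||b|\le S+4g$ for every $\Delta$, so $|\dot b|\le5v+\Gamma/2$. Thus $|\dot c|\le v\ell^{3/2}(2|\dot f|+5v+\Gamma/2)$.

The coefficient $c$ vanishes at both ends of the encounter, and evolution under Eq. (1) does not increase norms. Integrating Eq. (20) therefore shows that each encounter increases $\|\Psi-\Phi\|$ by at most

$$e_1=\frac vD\Big(4+6vT+\frac{\Gamma T}{2}\Big).$$

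In either model, $p_n$ is the drop in the projectile's square norm during encounter $n$. The two values of $p_n$ consequently differ by at most $4ne_1$. Averaging at $n=n_*$ gives, for the full Hamiltonian,

$$\mathrm E\,(1-p_{n_*})\le\delta+\frac{4v\,(4+6vT+\Gamma T/2)}{\rho\bar S\,D}. \tag{21}$$

Equation (17) is unchanged.

If $u$, $\varepsilon$, $\Gamma$, $1/T$, $1/\tau$ and $1/\rho$ are all multiplied by a small factor, then $\delta$ stays fixed and the last term is multiplied by that factor. So the error can be made arbitrarily small for any given trap. One detector can also serve $M$ such eigenstates at once. It suffices to spread the $\omega_n$ uniformly over $M$ bands of width $u\ell^{-3}$, one starting at each eigenfrequency. The detector is then tuned to the spectrum of the trap, but contains no information about the shapes of the eigenfunctions.

## IV. FURTHER CRITIQUE AND EXPERIMENTAL TESTS

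We have obtained point detection and the Born rule by adding an elastic term to an absorption model. One may ask whether fluctuations could do the same work, as proposed in Refs. [1,2]. At weak coupling they cannot.

To see this, set $u=0$ in Eq. (3). Allow arbitrary envelopes, overlapping or constant, with finitely many molecules active in any finite time. Allow arbitrary histories $\Delta_n(t)$ that do not depend on $\psi$. This includes the random walk of Ref. [1], read as a fluctuating resonant frequency. For one fixed history, compare two wavefunctions such that

$$\tfrac23|\psi|^2\le|\psi'|^2\le\tfrac32|\psi|^2,\qquad \varepsilon^2\sum_nf_n^2|\psi(\mathbf r_n)|^2\le\frac{\Gamma^2}{100}, \tag{22}$$

with the second condition holding for $\psi'$ as well. (With the values estimated in Ref. [1], $\hbar\varepsilon|\psi|\sim4\times10^{-14}$ eV and $2\times10^{11}$ molecules, it requires only that $\hbar\Gamma$ exceed a few times $10^{-7}$ eV.)

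Put $\kappa_n=\varepsilon f_n\psi(\mathbf r_n)$ and $z_n=b_n/a$. Then

$$i\dot z_n=\big(\Delta_n(t)-\tfrac{i\Gamma}{2}\big)z_n+\kappa_n-\sigma z_n,\qquad\sigma=\sum_m\kappa_m^*z_m. \tag{23}$$

The length $z=(\sum|z_n|^2)^{1/2}$ starts at zero and obeys $\dot z\le-\Gamma z/2+\Gamma(1+z^2)/10$. The right-hand side is negative at $z=1/4$. Hence $z<1/4$ at all times, $a$ never vanishes, and $|\sigma|\le\Gamma/40$.

Without its last term, Eq. (23) has the solution $\psi(\mathbf r_n)\zeta_n(t)$, where $\zeta_n$ does not depend on $\psi$. The causal Green function has modulus $e^{-\Gamma(t-t')/2}$, so its operator norm on $L^2(0,t)$ is at most $2/\Gamma$. In that space, therefore, $\|z_n-\psi(\mathbf r_n)\zeta_n\|\le\|z_n\|/20$. Define

$$K_n(t)=\Gamma\int_0^t\frac{|z_n|^2}{1+z^2}\,dt',$$

and let primes on $K_n$, $N$ and $p_n$ refer to $\psi'$. Since $\frac32\cdot\frac{17}{16}\cdot(\frac{21}{19})^2<2$, we have for all $n$ and $t$

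$$\tfrac12K_n(t)\le K_n'(t)\le2K_n(t). \tag{24}$$

The square norm not yet emitted is exactly $N=\exp(-\sum_mK_m)$, and $p_m=\int N\,dK_m$. Equation (24) gives $N'\le\sqrt N$. Because $\sqrt N$ is nonincreasing, Eq. (24) also gives

$$p_m'\le\int\sqrt N\,dK_m'\le2\int\sqrt N\,dK_m.$$

Now fix $n$ and use $N$ as the integration variable. Let $\phi(N)\in[0,1]$ be the fraction of the instantaneous emission due to molecules other than $n$, and set $\phi=1$ for $N<N(\infty)$. Then

$$1-p_n=\int_0^1\phi\,dN,\qquad 1-p_n'\le2\int_0^1\phi\,N^{-1/2}dN.$$

For a given value of the first integral, the second is largest when $\phi$ is concentrated at small $N$. Hence

$$1-p_n'\le4\sqrt{1-p_n}. \tag{25}$$

Thus a molecule that takes 99% of $\psi$ takes at least 60% of $\psi'$. Count a share of at least 0.99 as a detection. Call a history ambiguous if, for either wavefunction, some share lies in $[0.6,0.99)$. In every other history, the two wavefunctions are detected at the same molecule or are both undetected. But Eq. (22) allows $\psi$ to weight two halves of the detector as $(\frac12,\frac12)$ while $\psi'$ weights them as $(\frac13,\frac23)$. A Born rule with any fixed efficiency then requires ambiguous histories to be at least one sixth as frequent as detections. With the elastic term, Eq. (19) makes them arbitrarily rare.

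Equation (24) also holds whenever each site drains the state at a rate equal to $|\psi|^2$ times a factor independent of $\psi$. The same conclusion therefore applies to the cross-section mechanism of Refs. [3,4].

One may also ask whether Eq. (21) could extend to all incoming wavepackets in one fixed apparatus. It cannot, by a familiar unitarity argument [13,19]. Suppose that, for the same detector data, two initial states give shares above $1-\eta$ to different molecules. Split the overlap of the final states using the projector onto the first molecule's signature. Each of the two terms is smaller than $\sqrt\eta$, so the initial overlap was smaller than $2\sqrt\eta$. States with a larger overlap must select the same molecule whenever both are sharply detected.

In the limit of vanishing error, states with different Born distributions must therefore be orthogonal, and an $M$-dimensional space contains at most $M$ of them. The construction after Eq. (21) serves a full orthonormal basis of such a space, so in this sense it is the best possible. Equation (3) escapes the limitation only because $\psi$ appears in its Hamiltonian. This is justified for a trapped eigenstate, but cannot be justified for all free wavepackets.

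Our other limitations are that molecular motion is classical and that the medium is dilute. We do not assert that ordinary dense detectors work in this way. The mechanism could, however, be tested with a single photon in a resonator. The following predictions agree with standard quantum mechanics.

- If positions and resonant frequencies are recorded beforehand, the molecule that flashes can be named in advance, with the failure rate bounded by Eq. (21). The accumulated flashes still follow $|\psi|^2$.
- The absorption profile of one molecule is a nearly flat band of unit height extending from $\Delta=0$ to $u|\psi|^2$. Moving the molecule along a fringe changes the width of the band, while the height stays near one as long as $u|\psi|^2\gg\Gamma$.
- If the elastic coupling is tuned to zero at weak absorptive coupling, Eq. (25) forbids that combination of predictability and Born statistics.
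- If the density of detunings $\rho(\Delta)$ varies across the windows, the pattern becomes proportional to $\int_0^{u|\psi|^2}\rho(\Delta)\,d\Delta$. This is a controllable departure from $|\psi|^2$.

## APPENDIX: NUMERICAL ESTIMATES OF MODEL PARAMETERS

Equation (19) covers any envelope of the stated kind, but it is numerically demanding. For a sinusoidal envelope, $\Lambda=10$ and $\Gamma/\bar S=10^{-7}$ give $\delta\approx0.08$, and Eq. (5) then requires $\bar S\tau\gtrsim10^{17}$. That establishes the mechanism only in principle.

A controlled schedule is much faster. In the restricted model, hold the absorptive coupling at $g$ for a time $T$, ramp the shift linearly from 0 to $S$, and trigger emission afterwards. Equation (6) then applies with $\Gamma=0$, $\kappa=g$ and $y=\Delta-St/T$. We now set $\Lambda=\varepsilon^2T/u$.

The Bloch vector starts at the north pole. It precesses at the rate $\Omega=(y^2+4g^2)^{1/2}$ about an axis whose polar angle $\theta=\operatorname{arccot}(y/2g)$ increases monotonically. The angle between a precessing vector and its axis changes by no more than the arc that the axis travels.

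At distance $d$ outside the window, add the initial offset of the axis from the pole, the arc it travels, and its final offset. The final polar angle of the Bloch vector is then at most $2\arctan(2g/d)$. Hence

$$A\le\frac{4g^2}{d^2+4g^2},\qquad\int_{\Delta\notin[0,S]}A\,d\Delta\le2\pi g. \tag{A1}$$

Inside the window, pass to the frame that turns with the axis [20]. There the precession axis is tilted by $\arctan(\dot\theta/\Omega)$, where $\dot\theta/\Omega=2gS/(T\Omega^3)\le1/(4\Lambda)$. The tilt rises and falls once. The angle between the Bloch vector and the untilted axis therefore changes by at most $1/(2\Lambda)$. Adding the initial and final offsets bounds the final angle from the south pole, and halving that angle gives

$$|a(T)|\le\frac12\arctan\frac{2g}{\Delta}+\frac12\arctan\frac{2g}{S-\Delta}+\frac1{4\Lambda}. \tag{A2}$$

Apply Minkowski's inequality over detuning and position, using $\int_0^\infty\arctan^2(1/x)\,dx=\pi\ln2$. The argument of Section III then leaves Eq. (17) unchanged and replaces Eq. (19) by

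$$\mathrm E\,(1-p_{n_*})\le2\pi\gamma+\Big(2.1\sqrt\gamma+\frac1{4\Lambda}\Big)^2,\qquad\gamma=\sqrt{\frac{\Lambda}{\bar ST}}. \tag{A3}$$

As an illustration at microwave scales, take

- mean shift $\bar S/2\pi=30$ MHz;
- root-mean-square absorptive coupling $g/2\pi=100$ kHz, so that $\gamma=1/300$;
- $\Lambda=2$;
- sinusoidal fringes, with detunings uniform on $[0,2\bar S]$.

These choices have the following consequences:

- Each encounter lasts $T\approx0.95$ ms.
- On average two encounters are needed.
- The selected absorber has a mean share above 0.91, and its position follows the fringes exactly.

The resonator would have to store the photon for much longer than a few milliseconds. These figures ignore resonator loss and coupling to other modes, so they are a check of scale rather than an apparatus design.

**References**

1. J. Schonfeld, "Spatial statistics of single-quantum detection," arXiv:1706.07788 (2017).
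2. J. Schonfeld, arXiv:1905.00277 (2019).
3. J. Schonfeld, arXiv:2106.05178 (2021).
4. J. Schonfeld, arXiv:2505.00716 (2025).
5. N. Landsman and R. Reuvers, Found. Phys. **43**, 373 (2013).
6. J. van Heugten and S. Wolters, arXiv:1610.06093 (2016).
7. L. Bonds et al, arXiv:2409.16457 (2024).
8. B. Lorent, J.-M. Sparenberg, and D. Gaspard, arXiv:2603.12432 (2026).
9. T. Geszti, arXiv:quant-ph/0401086 (2004).
10. A. Khrennikov, arXiv:1105.4269 (2011); B. La Cour and M. Williamson, arXiv:2004.08749 (2020).
11. F. Siringo, arXiv:2605.16148 (2026).
12. B. Eynard, arXiv:2612.23035 (2026).
13. A. Bassi and G. Ghirardi, Phys. Lett. A **275**, 373 (2000).
14. L. Mertens et al, arXiv:2106.10136 (2021).
15. Y. Aharonov, J. Anandan, and L. Vaidman, Phys. Rev. A **47**, 4616 (1993).
16. T. Rickes et al, J. Chem. Phys. **113**, 534 (2000).
17. V. Akulin and W. Schleich, Phys. Rev. A **46**, 4110 (1992).
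18. C. Gardiner and M. Collett, Phys. Rev. A **31**, 3761 (1985).
19. W. Zurek, Phys. Rev. A **76**, 052110 (2007).
20. M. Berry, Proc. R. Soc. Lond. A **414**, 31 (1987).
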